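\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsxi}{\boldsymbol{\xi}}
\newcommand{\bsnu}{\boldsymbol{\nu}}
\newcommand{\icomp}{\mathtt{i}}
\newcommand{\rd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{The exact metrical order of the discrepancy of the sequences $\lfloor n(\log n)^\gamma\rfloor\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}
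\maketitle

\begin{abstract}
Slowly growing integer sequences $(a_n)$ for which the discrepancy of $(\{a_n\alpha\})$ obeys the law of the iterated logarithm are known to exist by random constructions, and it has been an open problem to exhibit one. We show that $a_n=\lfloor n(\log n)^\gamma\rfloor$ is such a sequence for every integer $\gamma\ge2$. For almost all $\alpha$ its unnormalized star discrepancy satisfies $\limsup D_N^\ast/\sqrt{2N\log\log N}=1/2$, exactly as for independent random points. For $a_n=\lfloor n\log n\rfloor$ this law fails, and we prove that the exact metrical order is $\sqrt N(\log\log N)^{1/4}$.
\end{abstract}

\section{Introduction and statement of the results}

Given integers $a_1,a_2,\ldots$ and a real number $\alpha$, consider the sequence of fractional parts $(\{a_n\alpha\})_{n\ge1}$. If the $a_n$ are distinct, then by a theorem of Weyl \cite{weyl} this sequence is uniformly distributed in $[0,1)$ for almost all $\alpha$, in the sense of the Lebesgue measure $\lambda$. To measure the speed of equidistribution, one attaches to an interval $I=[a,b)\subseteq[0,1)$ the {\it local discrepancy}
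$$D(I,N;\alpha)=\sum_{1\le n\le N}\big({\bf 1}_I(\{a_n\alpha\})-\lambda(I)\big).$$

\begin{definition}[discrepancy and star discrepancy]\rm
We put
$$D_N(\alpha)=\sup_I|D(I,N;\alpha)|\quad\mbox{and}\quad D_N^\ast(\alpha)=\sup_{0\le b\le1}|D([0,b),N;\alpha)|.$$
\end{definition}

We do not divide by $N$. Clearly $D_N^\ast\le D_N\le2D_N^\ast$; see \cite{kuinie} for the general theory. The natural point of comparison is the Chung--Smirnov law of the iterated logarithm \cite{chung}:\\

{\it The star discrepancy of independent, uniformly distributed random points satisfies
$$\limsup_{N\to\infty}\frac{D_N^\ast}{\sqrt{2N\log\log N}}=\frac12\quad\mbox{almost surely.}$$}

For an arbitrary strictly increasing sequence of positive integers Baker \cite{baker} proved that, for every $\varepsilon>0$,
\begin{equation}\label{baker}
D_N(\alpha)=O\big(\sqrt N(\log N)^{3/2+\varepsilon}\big)\quad\mbox{for almost all }\alpha.
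\end{equation}
The precise metrical order is known for few concrete sequences. The case $a_n=n$ follows from the work of Khintchine \cite{khin}. For exponentially growing $a_n$ the order is $\sqrt{N\log\log N}$ by a theorem of Philipp \cite{phil}. Exact constants were found by Fukuyama \cite{fuk} for geometric progressions, and by Fukuyama and Nakata \cite{FN} for the integers composed of finitely many given primes, which still grow faster than any polynomial. For polynomials of degree at least two, Aistleitner and Larcher \cite{AL} obtained the lower bound $N^{1/2-\varepsilon}$ for infinitely many $N$. For $a_n=n^2$ the lower bound $\sqrt N(\log N)^{1/4}$ follows from \cite{FJK}, so the squares violate the law of the iterated logarithm. We refer to \cite{ABT} for a survey.

Slow growth in itself is no obstacle, as the following result from \cite{AF} shows.

\begin{theorem}[Aistleitner and Fukuyama, 2016]\label{th0}
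For every $c>0$ there exists a strictly increasing sequence of positive integers with bounded gaps such that
$$\limsup_{N\to\infty}\frac{D_N^\ast(\alpha)}{\sqrt{2N\log\log N}}=c\quad\mbox{for almost all }\alpha.$$
\end{theorem}

Sequences with prescribed smaller orders exist as well \cite{BFN}. The proof of Theorem~\ref{th0} is probabilistic. Aistleitner and Fukuyama point out that this is typical of the subject, and that no explicit slowly growing sequence is known for which even the sums $\sum f(a_n\alpha)$, with a suitable periodic function $f$, satisfy the law of the iterated logarithm.

We solve this problem for the discrepancy itself, by means of a sequence of almost linear growth.

\begin{theorem}\label{th1}
Let $\gamma\ge2$ be an integer and let $a_n=\lfloor n(\log n)^\gamma\rfloor$. Then for almost all $\alpha$
$$\limsup_{N\to\infty}\frac{D_N^\ast(\alpha)}{\sqrt{2N\log\log N}}=\limsup_{N\to\infty}\frac{D_N(\alpha)}{\sqrt{2N\log\log N}}=\frac12.$$
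\end{theorem}

For $\gamma=1$ the points are more evenly distributed than random points, and a different power of the iterated logarithm appears.

\begin{theorem}\label{th2}
Let $a_n=\lfloor n\log n\rfloor$. Then for almost all $\alpha$
$$0<\limsup_{N\to\infty}\frac{D_N^\ast(\alpha)}{\sqrt N(\log\log N)^{1/4}}\le\limsup_{N\to\infty}\frac{D_N(\alpha)}{\sqrt N(\log\log N)^{1/4}}<\infty.$$
\end{theorem}

The proofs use van der Corput's transformation to replace the local discrepancy by a sum of only $(\log N)^{O(1)}$ terms, indexed by primitive vectors in $\ZZ^3$. We then show that these terms behave like independent random variables.

Several ingredients have well known precedents. Stationary phase for $n\log n$ is classical, see \cite[Chapter~V]{zyg}, and Lutsko and Technau \cite{LT} used the same transformation for the local statistics of $\alpha(\log n)^A$. Deducing independence from the absence of small linear combinations of frequencies is familiar from lattice point problems \cite{HB,HR}. We obtain the required lower bounds by a determinant argument in the style of Siegel and Shidlovskii. Section~\ref{aux} contains the preparations, and Sections~\ref{proof1} and~\ref{proof2} contain the proofs of the two theorems.

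\section{Auxiliary results}\label{aux}

Let $\gamma\in\NN$, $g(x)=x(\log x)^\gamma$ and $a_n=\lfloor g(n)\rfloor$. The $a_n$ are positive and strictly increasing for $n\ge3$. We write $e(y)=\exp(2\pi\icomp y)$, and $\|y\|$ is the distance from $y$ to $\ZZ$. For $K\in\NN$ let
$$\cA=\cA_K=\Big\{\alpha\in(0,1)\ :\ \sum_{h\ge1}h^{-1.1}\|h\alpha\|^{-1}\le K\Big\}.$$
The series, raised to the power $0.95$, is at most $\sum h^{-1.045}\|h\alpha\|^{-0.95}$, which is integrable. Hence almost every $\alpha\in(0,1)$ lies in some $\cA_K$, and it is enough to work with a fixed $K$. Implied constants may depend on $\gamma$ and $K$.

Throughout, $X$ is a sufficiently large integer and
$$Y=X^{1.01},\quad L=\log X,\quad R=L^7,\quad B=\gamma+16,$$
$$H_0=\lceil L^{40B}\rceil,\quad r=\lfloor L^{1/10}\rfloor,\quad\delta=1/\lfloor X^{0.85}\rfloor.$$
In this section $N$ denotes a real number in $[X,Y]$. For $\alpha\in\cA$ we have
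\begin{equation}\label{dio}
\sum_{h\ge1}\frac1{h^2\|h\alpha\|}\le K,\qquad\sum_{h\ge1}\frac1{h^{4/3}\|h\alpha\|^{2/3}}\le K,\qquad\sum_{h\le Y^2}\frac1{h\|h\alpha\|}\le KY^{0.2}.
\end{equation}
On $[X/2,2Y]$ we have $g'\asymp L^\gamma$, $g''\asymp L^{\gamma-1}/x$ and $-g'''\asymp L^{\gamma-1}/x^2$. Put
$$S(N,\theta)=\sum_{X<n\le N}e(a_n\theta),\qquad T(N,\beta)=\sum_{X<n\le N}e(\beta g(n)),$$
$$w(\beta)=\frac{1-e(-\beta)}{2\pi\icomp\beta}\max\Big(0,1-\frac{|\beta|}R\Big),\qquad\widetilde S(N,\theta)=\sum_{\beta\in\theta+\ZZ}w(\beta)T(N,\beta),$$
with $w(0)=1$. Lemma~\ref{le2} will show that $\widetilde S$ approximates $S$.

\begin{definition}[active and critical pairs]\rm
A pair $(\beta,k)$ with $\beta\in\RR\setminus\{0\}$ and $k\in\ZZ$ is {\it active} if the equation $\beta g'(x)=k$ has a solution $x=x(\beta,k)$ in $[X/2,2Y]$. In this case we put
$$c(\beta,k)=w(\beta)\,\frac{e(\beta g(x)-kx+{\rm sgn}(\beta)/8)}{\sqrt{|\beta|g''(x)}}.$$
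An active pair is {\it critical} for $N$ if $|x-X|\le X^{0.6}$ or $|x-N|\le X^{0.6}$.
\end{definition}

An active pair has $k\ne0$, hence $|\beta|\gg L^{-\gamma}$ and
\begin{equation}\label{cbound}
|c(\beta,k)|\ll\frac1{1+|\beta|}\sqrt{\frac{x}{|\beta|L^{\gamma-1}}}\ll\sqrt{Lx}.
\end{equation}

\begin{lemma}\label{le1}
Let $\theta\in\RR$, $|\tau|\le X^{-0.8}$ and $\theta+\tau\notin\ZZ$. Then
\begin{align*}
\widetilde S(N,\theta+\tau)={}&\sum_{X<x(\beta,k)\le N}c(\beta,k)\,e\big(\tau g(x(\beta,k))\big)\\
&+O\Big(X^{0.45}+\frac1{\|\theta+\tau\|}+\sum_{(\beta,k)\ {\rm critical}}|c(\beta,k)|\Big),
\end{align*}
where both sums run over active pairs with $\beta\in\theta+\ZZ$.
\end{lemma}

\begin{proof}
Since $w$ is Lipschitz, replacing $w(\beta+\tau)$ by $w(\beta)$ costs $O(R|\tau|Y)$. If $|\beta|<L^{-\gamma-1}$, then no pair $(\beta,k)$ is active, and the Kusmin--Landau inequality \cite[Theorem~2.1]{GK} gives $T(N,\beta+\tau)\ll1/|\beta+\tau|$. There is at most one such $\beta$.

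Let $L^{-\gamma-1}\le|\beta|\le R$ and put $f_k(x)=(\beta+\tau)g(x)-kx$. The truncated Poisson formula \cite[Lemma~4.7]{tit} gives
$$T(N,\beta+\tau)=\sum_k\int_X^Ne(f_k(x))\rd x+O(L),$$
where $k$ runs over the $L^{O(1)}$ integers at distance less than $1/2$ from the range of $(\beta+\tau)g'$ on $[X,N]$. These include all $k$ with $X<x(\beta,k)\le N$.

The function $f_k'$ is monotone. If $(\beta,k)$ is not active, then $|f_k'|\ge X^{-0.42}$ on $[X,N]$. If it is active and $x_0=x(\beta,k)$, the same holds wherever $|x-x_0|\ge X^{0.6}$, because there $|\beta g'(x)-k|\gg|\beta|X^{0.6}/Y$. By the first derivative test these ranges contribute $O(X^{0.42})$.

For a critical pair the remaining integral is $O((|\beta|g''(x_0))^{-1/2})$ by the second derivative test. For an active pair which is not critical, nothing remains unless $X<x_0\le N$. In that case the whole range $|x-x_0|\le X^{0.6}$ lies in $[X,N]$, and on it
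$$f_k(x)=\beta g(x_0)-kx_0+\tau g(x_0)+\tfrac12\beta g''(x_0)(x-x_0)^2+O(X^{-0.19}).$$
Dropping the error and extending the Fresnel integral to $\RR$ costs $O(X^{0.42})$ and produces the stated main term. Summation over $\beta$ and $k$ completes the proof.
\end{proof}

\begin{lemma}\label{le2}
For all $\alpha\in(0,1)$ outside a set of measure $O(1/L)$ we have
$$\sum_{h\le Y^2}\frac{|S(N,h\alpha)-\widetilde S(N,h\alpha)|}h\le\sqrt N\quad\mbox{for all }N\in[X,Y].$$
\end{lemma}

\begin{proof}
The function $w$ is the Fourier transform of the convolution $\phi$ of ${\bf 1}_{[0,1)}$ with the Fej\'er kernel $R(\sin(\pi Ry)/(\pi Ry))^2$. By Poisson summation,
$$\sum_{m\in\ZZ}\phi(y-m)e(m\theta)=\sum_{\beta\in\theta+\ZZ}w(\beta)e(\beta y).$$
With $\rho={\bf 1}_{[0,1)}-\phi$ it follows that
$$S(N,\theta)-\widetilde S(N,\theta)=\sum_{j\in\ZZ}e(j\theta)\sum_{X<n\le N}\rho(\{g(n)\}-j)\,e(a_n\theta).$$
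Here $|\rho(y)|\ll(1+y^2)^{-1}\min(1,(R\|y\|)^{-1})$.

Let $X\le N_1\le Y$. The second derivative test \cite[Theorem~2.2]{GK}, applied on dyadic ranges, gives $T(N_1,h)\ll X^{0.6}$ for $1\le h\le R$. So the inequalities of Erd\H{o}s--Tur\'an and Koksma \cite{kuinie} yield
$$\sum_{X<n\le N_1}\min\big(1,(R\|g(n)\|)^{-2}\big)\ll N_1/R.$$
By the Rademacher--Menshov inequality, the maximal partial sum of $n\ge2$ orthogonal functions has $L_2$-norm at most $O(\log n)$ times that of the full sum. Applying this for each $j$, we see that $\sup_{N\le N_1}|S-\widetilde S|$ has $L_2$-norm $O(L\sqrt{N_1/R})$ as a function of $\theta$.

Summing the squares over $O(L)$ dyadic values of $N_1$ shows that the function $\Delta=\sup_N|S-\widetilde S|/\sqrt N$ has $L_2$-norm $O(L^{3/2}R^{-1/2})=O(L^{-2})$. Hence $\int_0^1\sum_{h\le Y^2}h^{-1}\Delta(h\alpha)\rd\alpha\ll1/L$, and Markov's inequality applies.
\end{proof}

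\begin{lemma}\label{le3}
Let $\alpha\in\cA$, $0<\varepsilon<1$ and $n\ge K\varepsilon^{-2}$. Among any $n$ consecutive integers $h$ there are $O(\varepsilon n)$ for which $h\alpha$ lies in a given arc of $\RR/\ZZ$ of length $\varepsilon$.
\end{lemma}

\begin{proof}
Let $q'<1/\varepsilon\le q$ be the denominators of two consecutive convergents of $\alpha$. Then $1/(Kq'^2)\le\|q'\alpha\|<1/q$, so $q\le n$. For $q$ consecutive values of $h$ the points $h\alpha$ lie within $1/q$ of $q$ equally spaced points. Thus at most $\varepsilon q+3\le4\varepsilon q$ of them fall into the arc.
\end{proof}

The next lemma disposes of all frequencies $h>H_0$, uniformly in the interval.

\begin{lemma}\label{le4}
Let numbers $\kappa_h$ with $|\kappa_h|\le1$ be given. For all $\alpha\in\cA$ outside a set of measure $O(1/L)$ we have
$$\sum_{H_0<h\le Y^2}\frac{\kappa_h}h\,e(hy)\,\widetilde S(N,h\alpha)\ll\sqrt N\quad\mbox{for all }N\in[X,Y]\mbox{ and }y\in\RR.$$
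\end{lemma}

\begin{proof}
We may assume that $\kappa_h=0$ for $h>Y^2$. Split the sum into $O(L)$ blocks $H<h\le2H$ with integers $H\ge H_0$. For a given $H$, divide $[0,1)$ into intervals $J$ of length $\delta/H$. In each $J$ which meets $\cA$, fix a point $\alpha\in J\cap\cA$ and write the other points of $J\cap\cA$ as $\alpha+t$.

We apply Lemma~\ref{le1} with $\theta=h\alpha$ and $\tau=ht$. By \eqref{dio} the first two error terms contribute $O(X^{0.46})$ in total. Write $\beta=\{h\alpha\}+j$. Only pairs $(j,k)$ with $|j|\le R+1$ and $|k|\ll RL^\gamma$ occur, and there are $O(L^{B-2})$ of them. It is therefore enough to show the following for fixed $H,J,j,k$: outside a proportion $O(L^{-B})$ of the $t\in J-\alpha$, the main terms and the critical terms contribute $O(L^{-B}\sqrt{LN})$ for all $N$ and $y$.

Let $\Theta$ be the interval of all $\theta\in[0,1)$ for which $(\theta+j,k)$ is active. On $\Theta$ put $\mu(\theta)=g(x(\theta+j,k))$. Implicit differentiation gives $|(\log\mu)'|=g'^2/(|\beta|gg'')\asymp L/|\beta|$, and so
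\begin{equation}\label{mu}
L^{-B}\le|(\log\mu)'|\le L^B\quad\mbox{on }\Theta.
\end{equation}
In particular a critical term requires $\{h\alpha\}$ to lie in one of two intervals of length $L^{-B}$. By Lemma~\ref{le3} and \eqref{cbound} the critical terms are therefore small enough.

Let $\cH$ be the set of all $h\in(H,2H]$ with $\{h\alpha\}\in\Theta$ and $x(\{h\alpha\}+j,k)>X$. Order $\cH$ by the size of $\mu_h:=\mu(\{h\alpha\})$. The main terms for a given $N$ correspond to an initial segment of $\cH$. We remove the increasing factor $\sqrt{Lx}$ in \eqref{cbound} by partial summation. It then remains to show that
$$U(y,t)=\sum_{h\in\cH'}d_h\,e(hy+th\mu_h)\ll L^{-B}$$
for all $y$ and all initial segments $\cH'$, where the $d_h\ll1/H$ do not depend on $y$, $t$ or $\cH'$. As any $O(HL^{-B})$ terms are negligible, only $O(L^B)$ segments need to be considered.

Fix one of them. The Cauchy--Schwarz inequality for the $O(H)$ Fourier coefficients of $U^2$ gives $\sup_y|U|^4\ll H\int_0^1|U|^4\rd y$. Hence the mean value of $\sup_y|U|^4$ over $t\in J-\alpha$ is $O(H^{-3}Z+X^{-0.1})$, where $Z$ is the number of solutions in $\cH$ of
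\begin{equation}\label{quad}
h_1+h_2=h_3+h_4,\qquad|h_1\mu_{h_1}+h_2\mu_{h_2}-h_3\mu_{h_3}-h_4\mu_{h_4}|\le HX^{0.95}.
\end{equation}
By Markov's inequality it suffices to prove $Z\ll\eta H^3$ with $\eta=L^{-6B}$.

Put $d=h_2-h_3$. By Lemma~\ref{le3} only $O(\eta H^2)$ pairs $(h_2,h_3)$ have $\|d\alpha\|<\eta$. Fix any other pair and let $\varepsilon=\eta^2L^{-3B}$. Divide $[0,1)$ into $O(1/\varepsilon)$ intervals of length at most $\varepsilon$, on each of which $\theta\mapsto\{\theta+d\alpha\}$ is a translation. Suppose that $h_1=h$ and $h_1=h'$ both lead to solutions of \eqref{quad}, and that $\{h\alpha\}$ and $\{h'\alpha\}$ lie in the same interval. Subtraction gives
$$\big|(h'-h)(\mu_h-\mu_{h+d})+h'(\mu_{h'}-\mu_h)-(h'+d)(\mu_{h'+d}-\mu_{h+d})\big|\le2HX^{0.95}.$$
Let $m=\max(\mu_h,\mu_{h+d})\ge X$. By \eqref{mu} we have $|\mu_h-\mu_{h+d}|\ge\eta L^{-B}m/2$, while the second and third terms are $O(H\varepsilon L^Bm)$. It follows that $|h'-h|\le\eta H$. Since $\eta H\ge K\varepsilon^{-2}$, Lemma~\ref{le3} allows $O(\varepsilon\eta H)$ values of $h_1$ for each interval. This makes $O(\eta H)$ values altogether, so $Z\ll\eta H^3$.
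\end{proof}

\begin{lemma}\label{le5}
Let $i\ge1$ and let $f$ be a real $C^i$ function on an interval, with $|f^{(i)}|\ge\Delta>0$. Then $\lambda(\{|f|\le\varepsilon\})\le2i(\varepsilon/\Delta)^{1/i}$.
\end{lemma}

\begin{proof}
If the set has measure greater than $s$, it contains points $t_0,\ldots,t_i$ with $|t_a-t_b|\ge|a-b|s/i$. The divided difference of $f$ at these points has modulus at least $\Delta/i!$ by the mean value theorem. By its explicit formula the modulus is at most $\varepsilon(2i/s)^i/i!$.
\end{proof}

We turn to the frequencies $h\le H_0$. A vector $v=(h,l,k)\in\NN\times\ZZ^2$ is called active at $\alpha$ if the pair $(h\alpha+l,k)$ is active, and then we write
$$x_v=x(h\alpha+l,k),\qquad c_v=c(h\alpha+l,k),\qquad\nu_v=h\,g(x_v).$$
For $d\in\NN$ we have $x_{dv}=x_v$ and $\nu_{dv}=d\nu_v$. Let $\cV(\alpha)$ be the set of active vectors with
$$\gcd(h,l,k)=1,\qquad h\le H_0,\qquad|h\alpha+l|\le R.$$
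Their entries are at most $L^{41B}$ in modulus. The next lemma is the source of the independence.

\begin{lemma}\label{le6}
For all $\alpha\in(0,1)$ outside a set of measure $O(1/L)$ we have
$$|m_1\nu_{v_1}+\cdots+m_n\nu_{v_n}|\ge X^{0.95}$$
whenever $1\le n\le r$, the vectors $v_1,\ldots,v_n\in\cV(\alpha)$ are distinct, and the $m_j$ are integers with $0<|m_j|\le LH_0$.
\end{lemma}

\begin{proof}
There are $L^{O(r)}\le\exp(L^{0.11})$ possible choices of $n$, of primitive vectors $v_j=(h_j,l_j,k_j)$ with $k_j\ne0$, and of the $m_j$. Fix one. Let $U$ be the interval of all $\alpha\in(0,1)$ at which every $v_j$ is active, and consider $\Lambda=\sum m_j\nu_{v_j}$ as a function on $U$. It suffices to show that
\begin{equation}\label{small}
\lambda(\{\alpha\in U:|\Lambda(\alpha)|<X^{0.95}\})\ll\exp(-L^{0.19}).
\end{equation}

First we find a differential system for $\Lambda$. With $u=\log x$, the equation $g'(x)=z$ reads $P(u)=z$, where $P(u)=u^\gamma+\gamma u^{\gamma-1}$. Moreover
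$$g(x)=u^\gamma\exp(u)=(z-\gamma u^{\gamma-1})\exp(u).$$
We have $\mathrm du/\mathrm dz=1/P'(u)$, and $P'(u)$ is invertible in $\QQ(z)[u]/(P(u)-z)$. So the column vector $(u^i\exp(u))_{0\le i<\gamma}$ satisfies a linear system in $z$ whose coefficients are integer polynomials divided by some non-zero $q\in\ZZ[z]$. This system depends only on $\gamma$, and it holds for each of the $\gamma$ branches of $u$.

We substitute $z=k_j/(h_j\alpha+l_j)$ and combine the $n$ vectors, formed with $u=\log x_{v_j}$, into a vector $\bsy$ of length $s=\gamma n$. Put
$$Q(\alpha)=\prod_{j=1}^n(h_j\alpha+l_j)^p\,q\Big(\frac{k_j}{h_j\alpha+l_j}\Big)$$
with a sufficiently large integer $p=p(\gamma)$. Then
$$Q\bsy'=A\bsy\quad\mbox{and}\quad\Lambda=Q^{-1}\bsb_0\bsy$$
with a block diagonal matrix $A$ and a row vector $\bsb_0$. Here $Q$ and the entries of $A$ and $\bsb_0$ are integer polynomials in $\alpha$ of degree $O(r)$, with coefficients bounded by $L^{O(r)}$. By induction
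\begin{equation}\label{deriv}
\Lambda^{(i)}=Q^{-i-1}\bsb_i\bsy,\qquad\bsb_{i+1}=Q\bsb_i'-(i+1)Q'\bsb_i+\bsb_iA.
\end{equation}
For $i\le s$ the entries of $\bsb_i$ have degree $O(r^2)$ and coefficients bounded by $L^{O(r^2)}$. Let $W$ be the determinant with rows $\bsb_0,\ldots,\bsb_{s-1}$. It is an integer polynomial of degree $O(r^3)$.

Next we show that $W\ne0$. We work on a small complex disc free of singularities. Choosing one block $j$ and one branch $u$, with zeros in the other blocks, gives $s$ solutions of the system. For these solutions $Q^{-1}\bsb_0\bsy$ equals $m_jh_ju^\gamma\exp(u)$. Formula \eqref{deriv} holds for every solution, so $W$ is a factor of the Wronskian of these $s$ functions. It is thus enough to prove that they are linearly independent.

No two of the $s$ algebraic functions $u$ differ by a constant. Indeed, suppose that $u$ belongs to $(h,l,k)$ and $u+c$ belongs to $(h',l',k')$. Solving for $\alpha$ gives
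$$\frac k{hP(u)}-\frac lh=\frac{k'}{h'P(u+c)}-\frac{l'}{h'}$$
identically in $u$. Letting $u\to\infty$ we find $l/h=l'/h'$ and then $k/h=k'/h'$. The two vectors are primitive, hence equal, and then $c=0$.

Now suppose that the functions $\exp(u)$ satisfy a non-trivial linear relation with algebraic coefficients, and take a shortest one. Dividing by one term and differentiating gives a shorter relation, which must be trivial. So $\exp(u-\tilde u)$ is algebraic for two different exponents $u,\tilde u$. This is impossible, since the non-constant algebraic function $u-\tilde u$ has a pole. Hence $W\ne0$.

Finally put $\omega=\exp(-\sqrt L)$, so that $L^{O(r^3)}=\omega^{-o(1)}$. Apply Lemma~\ref{le5} with $i=\deg W=O(L^{0.3})$. It shows that the set where $|W|\le\omega$ has measure at most $\exp(-L^{0.19})$; if $W$ is constant, this set is empty.

On $U$ we have $|h_j\alpha+l_j|\gg L^{-\gamma}$, and $|q(z)|\ge1$ because $z\ge g'(X/2)$ is large. Hence $|Q|\ge L^{-O(r)}$ on $U$. In the maximum norm we also have $|\bsy|\ge X/2$ and $|\bsy'|\le L^{O(r)}|\bsy|$. Divide $U$ into $O(\omega^{-4})$ intervals of length at most $\omega^4$, and consider one that contains a point $\alpha_0$ with $|W(\alpha_0)|>\omega$. By \eqref{deriv} and Cramer's rule there is an $i<s$ with
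$$|\Lambda^{(i)}(\alpha_0)|\ge2\omega^2|\bsy(\alpha_0)|.$$
On the whole interval we have $|\bsy|\le2|\bsy(\alpha_0)|$, hence $|\Lambda^{(i+1)}|\le\omega^{-1}|\bsy(\alpha_0)|$, and therefore
$$|\Lambda^{(i)}|\ge\omega^2|\bsy(\alpha_0)|\ge X^{0.99}.$$
If $i=0$, the interval does not contribute to \eqref{small}. Otherwise it contributes at most $2sX^{-0.04/s}$, by Lemma~\ref{le5}. Since $\omega^{-4}sX^{-0.04/s}\le\exp(-L^{0.8})$, we obtain \eqref{small}.
\end{proof}

Let $\cG$ be the set of all $\alpha\in\cA$ which satisfy the conclusions of Lemmas~\ref{le2}, \ref{le4} and~\ref{le6}, where we take $\kappa_h=\sin(2\pi h/Y)/(2\pi h/Y)$. Then $\lambda(\cA\setminus\cG)\ll1/L$.

For $\alpha\in\cG$, $v=(h,l,k)\in\cV(\alpha)$ and an interval $I$ put $\widehat I(h)=\int_Ie(-hy)\rd y$ and
$$f_{v,I}(\xi)=2\,{\rm Re}\sum_{1\le d\le H_0/h}\widehat I(dh)\,c_{dv}\,e(d\xi).$$
Write $\beta=h\alpha+l$. By \eqref{cbound}, and since $h^2|\beta|\ge1/K$, there is a constant $C$ with
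\begin{equation}\label{bv}
|f_{v,I}|\le\sum_{d\ge1}\frac{|c_{dv}|}{dh}\le b_v:=\frac C{h(1+|\beta|)}\sqrt{\frac{x_v}{|\beta|L^{\gamma-1}}}\ll\sqrt{\frac{x_v}{L^{\gamma-1}}}.
\end{equation}
From now on, sums over $v$ run over $\cV(\alpha)$. For $\bsxi=(\xi_v)$ we define
$$M(I,N;\bsxi)=\sum_{X<x_v\le N}f_{v,I}(\xi_v),$$
and we write $\bsnu=(\nu_v)$. All these quantities are formed at the point $\alpha$.

\begin{lemma}\label{le7}
Let $\alpha,\alpha+t\in\cG$ and $|t|\le\delta$. Then, for all $I$ and all $N\in[X,Y]$,
$$D(I,N;\alpha+t)-D(I,X;\alpha+t)=M(I,N;t\bsnu)+O(\sqrt N).$$
\end{lemma}

\begin{proof}
Let $I^+$ and $I^-$ be the arcs of $\RR/\ZZ$, possibly full or empty, obtained by enlarging and shrinking $I$ by $1/Y$ at both ends. Convolving their indicator functions with the uniform density on $[-1/Y,1/Y]$ gives a majorant and a minorant of ${\bf 1}_I$. So, up to $O(1)$, the left-hand side lies between the two numbers
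$$2\,{\rm Re}\sum_{h\ge1}\widehat{I^\pm}(h)\,\kappa_h\,S(N,h(\alpha+t)).$$
The terms with $h>Y^2$ contribute $O(1)$. By Lemma~\ref{le2} we may replace $S$ by $\widetilde S$ in the others. The Fourier coefficients of an arc have the form $(e(-ha)-e(-hb))/(2\pi\icomp h)$, so Lemma~\ref{le4} removes the terms with $h>H_0$. For $h\le H_0$ we have $\widehat{I^\pm}(h)\kappa_h=\widehat I(h)+O(1/Y)$, and these errors contribute $L^{O(1)}$.

Now use Lemma~\ref{le1} with $\theta=h\alpha$ and $\tau=ht$. Its main terms, grouped by primitive vectors, add up to $M(I,N;t\bsnu)$. Its first two error terms contribute $O(X^{0.46})$ by \eqref{dio}. For distinct $v,v'\in\cV(\alpha)$ Lemma~\ref{le6} gives
$$hh'|g(x_v)-g(x_{v'})|=|h'\nu_v-h\nu_{v'}|\ge X^{0.95},$$
so that $|x_v-x_{v'}|\ge X^{0.9}$. Hence the critical terms come from the multiples of at most two vectors of $\cV(\alpha)$. By \eqref{bv} they contribute $O(\sqrt N)$.
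\end{proof}

In what follows the $\xi_v$ are independent and uniformly distributed on $[0,1)$. Then the $f_{v,I}(\xi_v)$ are independent and have mean zero.

\begin{lemma}\label{le8}
Let $\alpha\in\cG$ and $X\le N'\le N\le Y$. Then $\sum_{X<x_v\le N}b_v^2\ll N$. If $\gamma\ge2$, then
$$\sum_{N'<x_v\le N}\EE f_{v,I}(\xi_v)^2=(N-N')\lambda(I)(1-\lambda(I))+O(N/L).$$
\end{lemma}

\begin{proof}
For fixed $\beta$, the derivative of $x(\beta,k)$ with respect to $|k|$ is $1/(|\beta|g''(x))$, which is monotone. Comparison with an integral gives
\begin{equation}\label{riemann}
\sum_{k:\,N'<x(\beta,k)\le N}\frac1{|\beta|g''(x(\beta,k))}=N-N'+O\Big(\frac N{|\beta|L^{\gamma-1}}\Big).
\end{equation}
The first claim follows from this and \eqref{dio}. By Parseval's identity the sum in the second claim equals
$$2\sum_{h\le H_0}|\widehat I(h)|^2\sum_{\beta\in h\alpha+\ZZ}|w(\beta)|^2\sum_{k:\,N'<x(\beta,k)\le N}\frac1{|\beta|g''(x(\beta,k))}.$$
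The error in \eqref{riemann} contributes $O(N/L)$, again by \eqref{dio}. From the identity $\sum_{\beta\in\theta+\ZZ}(\sin(\pi\beta)/(\pi\beta))^2=1$ we get $\sum_\beta|w(\beta)|^2=1+O(R^{-1}\log R)$. Finally, $2\sum_{h\le H_0}|\widehat I(h)|^2=\lambda(I)(1-\lambda(I))+O(1/H_0)$.
\end{proof}

\begin{lemma}\label{le9}
Let $F$ be a finite sum of independent real random variables $F_i$ with mean zero and $|F_i|\le b_i\le b$. Let $\sigma^2=\EE F^2>0$ and $u>0$. Then:
\begin{enumerate}
\item $\PP(|F|>u)\le2\exp(-u^2/(2\sum b_i^2))$ (Hoeffding);
\item $\PP(|F|>u)\le2\exp(-u^2/(2\sigma^2+2bu/3))$ (Bernstein);
\item $\PP(F>u)\ge\exp(-(1+\varepsilon)u^2/(2\sigma^2))$, provided that $u/\sigma$ and $\sigma^2/(ub)$ are large enough in terms of $\varepsilon>0$ (Kolmogorov).
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Chapter~2]{BLM} for the first two inequalities and \cite[Lemma~8.1]{LeT} for the third.
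\end{proof}

Divide $[0,1)$ into intervals $J$ of length $\delta$. In each $J$ which meets $\cG$ we fix a {\it base point} $\alpha\in J\cap\cG$, and we let $t$ be uniformly distributed on $J-\alpha$. A {\it standard sum} is a function
$$F(\bsxi)=\pm N^{-1/2}\sum_{v\in\cW}f_{v,I}(\xi_v),\qquad\cW\subseteq\{v\in\cV(\alpha):X<x_v\le N\}.$$
The following lemma compares $F(t\bsnu)$ with $F(\bsxi)$, uniformly in $J$.

\begin{lemma}\label{le10}
Let $u\ge0$.
\begin{enumerate}
\item For every standard sum $F$ and every $A>0$ we have
$$\PP(|F(t\bsnu)|>u+1)\le\PP(|F(\bsxi)|>u)+O_A(L^{-A}).$$
\item Let $F_1,\ldots,F_n$, with $n\le L$, be standard sums whose sets $\cW$ are pairwise disjoint. If $z=\sum_i\PP(F_i(\bsxi)>u+1)\ge1$, then
$$\PP\big(\max_iF_i(t\bsnu)\le u\big)\ll1/z.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth non-decreasing function $\chi$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. We claim that, for any standard sums $F_1,F_2$ and reals $u_1,u_2$,
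\begin{equation}\label{compare}
\EE\prod_{i=1}^2\chi(F_i(t\bsnu)-u_i)=\EE\prod_{i=1}^2\chi(F_i(\bsxi)-u_i)+O_A(L^{-A}).
\end{equation}
By \eqref{cbound} the moduli of the Fourier coefficients of a standard sum add up to at most some $V$ with $1\le V=L^{O(1)}$. So we may replace $\chi(y-u_i)$ by $G_i(y)=\chi(y-u_i)\chi(V+1-|y|)$. For every $j$ we have $|\widehat{G_i}(s)|\ll_jV(1+|s|)^{-j}$. By Fourier inversion it is therefore enough to compare $\EE\,e(F(t\bsnu))$ with $\EE\,e(F(\bsxi))$, where $F=s_1F_1+s_2F_2$ and $|s_1|,|s_2|\le L^{0.01}$.

Let $p$ be the largest even integer not exceeding $r$. For $j\le p$, expand $F^j$ into terms $e(\sum m_v\xi_v)$. The moduli of the coefficients add up to $L^{O(r)}$. In each term at most $r$ of the $m_v$ are non-zero, and $|m_v|\le rH_0$. By Lemma~\ref{le6}, a non-constant term evaluated at $t\bsnu$ has mean value $O(1/(\delta X^{0.95}))=O(X^{-0.1})$. Hence
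$$\EE F(t\bsnu)^j=\EE F(\bsxi)^j+O(X^{-0.09})\quad\mbox{for }j\le p.$$
Lemma~\ref{le8} and Hoeffding's inequality give $\EE F(\bsxi)^p\le(C'pL^{0.02})^{p/2}$ with a constant $C'$. By Taylor's formula,
$$|\EE\,e(F(t\bsnu))-\EE\,e(F(\bsxi))|\ll\frac{(2\pi)^p}{p!}(C'pL^{0.02})^{p/2}+X^{-0.09}\ll2^{-p}.$$
This is smaller than every power of $1/L$, and \eqref{compare} follows. The choice $F_2=0$, $u_2=-1$ gives the version with one factor.

Part 1 follows by applying this version to $F$ and $-F$. For part 2 put $Z=\sum_i\chi(F_i-u)$. By independence, $Z(\bsxi)$ has a mean $z'\in[z,L]$ and variance at most $z'$. By \eqref{compare} with $A=3$, the variable $Z(t\bsnu)$ has mean $z'+O(L^{-2})$ and variance at most $z'+O(1)$. Chebyshev's inequality gives $\PP(Z(t\bsnu)=0)\ll1/z$.
\end{proof}

\section{The proof of Theorem~\ref{th1}}\label{proof1}

We begin with three remarks, which are valid for every $\gamma\ge1$.

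First, let $X$ run through the values $X_j=\lceil\exp(1.001^j)\rceil$, so that $\sum_jL^{-c}<\infty$ for every $c>0$. We call a statement about $t\bsnu$ {\it typical} if, for some $c>0$, it fails with probability $O(L^{-c})$ uniformly in $J$. By the Borel--Cantelli lemma, almost every point of $\cA$ has the following property for all large $j$: it lies in $\cG$, and when it is written as $\alpha+t$ with its base point $\alpha$, a given typical statement holds for $t$. Lemma~\ref{le7} then transfers the statement to the local discrepancy. Note that $\log\log N=\log L+O(1)$ for $N\in[X,Y]$.

Second, every large $N$ lies in $[X^{1.005},Y]$ for some $X=X_j$. For such $N$ we have $D_X=o(\sqrt N)$ almost everywhere, by \eqref{baker}. So the term $D(I,X;\alpha+t)$ in Lemma~\ref{le7} can be ignored in upper bounds.

Third, moving the endpoints of $I$ by at most $\eta$ changes each $\widehat I(h)$ by at most $2\eta$. By \eqref{cbound} it changes $M(I,N;\bsxi)$ by at most $\eta L^{O(1)}\sqrt N$. In upper bounds we may therefore restrict $I$ to a family $\cI$ of $L^{O(1)}$ intervals.\\

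Now let $\gamma\ge2$ and fix $\varepsilon\in(0,1/4)$. By \eqref{bv} the summands of a standard sum are $O(L^{-1/2})$.

For the upper bound let $m$ be a large fixed integer and put $N_i=X(1+1/m)^i$. Let $I=[a,b)\in\cI$, and let $N\le Y$ with $N_i\le N<N_{i+1}$. Round $a$ and $b$ down to multiples $a_0$ and $b_0$ of $1/m$. Suppressing the argument $\bsxi$, we have
\begin{align*}
M(I,N)={}&M([a_0,b_0),N_i)+M([b_0,b),N_i)-M([a_0,a),N_i)\\
&+\big(M(I,N)-M(I,N_i)\big).
\end{align*}
Dividing the first three terms by $\sqrt{N_i}$, and the last one by $\sqrt{\min(N_{i+1},Y)}$, we obtain standard sums.

The first term gives rise to $O_m(L)$ different standard sums. By Lemma~\ref{le8} each has variance at most $1/4+o(1)$, so Bernstein's inequality yields
$$\PP\big(|F(\bsxi)|>(\tfrac12+\varepsilon)\sqrt{2\log L}\big)\le L^{-(1+2\varepsilon)^2+o(1)}.$$
For large $X$ the other three terms give rise to at most $L^{C_1}$ standard sums, with $C_1$ independent of $m$. Each has variance at most $1/m+o(1)$, so
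$$\PP\big(|F(\bsxi)|>\varepsilon\sqrt{2\log L}\big)\le L^{-\varepsilon^2m+o(1)}.$$
Choose $m$ with $\varepsilon^2m>C_1+1$. By the first part of Lemma~\ref{le10}, it is typical that
$$|M(I,N;t\bsnu)|\le(\tfrac12+6\varepsilon)\sqrt{2N\log L}\quad\mbox{for all }I\in\cI\mbox{ and }N\in[X,Y].$$
As $\varepsilon$ is arbitrary, the three remarks give
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac{D_N}{\sqrt{2N\log\log N}}\le\frac12\quad\mbox{almost everywhere on }\cA.
\end{equation}

For the lower bound take $I=[0,1/2)$, an integer $m\ge\varepsilon^{-2}$ and $N_i=Xm^i$. For $1\le i\le n=\lfloor0.01L/\log m\rfloor$ put
\begin{equation}\label{blocks}
F_i(\bsxi)=N_i^{-1/2}\sum_{N_{i-1}<x_v\le N_i}f_{v,I}(\xi_v).
\end{equation}
These standard sums involve disjoint sets of vectors. By Lemma~\ref{le8} they have variance $(1-1/m)/4+o(1)$. With $u=(1/2-\varepsilon)\sqrt{2\log L}$, Kolmogorov's inequality gives
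$$\PP(F_i(\bsxi)>u+1)\ge L^{-(1-2\varepsilon)^2/(1-1/m)-o(1)}\ge L^{-1+2\varepsilon}.$$
By the second part of Lemma~\ref{le10}, it is typical that $F_i(t\bsnu)>u$ for some $i$. For this $i$, Lemma~\ref{le7} shows that
\begin{equation}\label{twoscales}
D_{N_i}^\ast(\alpha+t)+D_{N_{i-1}}^\ast(\alpha+t)\ge(u-O(1))\sqrt{N_i}.
\end{equation}
By \eqref{upper}, the second term on the left is eventually at most $\sqrt{2N_{i-1}\log L}\le\varepsilon\sqrt{2N_i\log L}$. Hence
$$\limsup_{N\to\infty}\frac{D_N^\ast}{\sqrt{2N\log\log N}}\ge\frac12-2\varepsilon\quad\mbox{almost everywhere on }\cA.$$
Letting $\varepsilon\to0$ and $K\to\infty$ along sequences, and using $D_N^\ast\le D_N$, we obtain Theorem~\ref{th1}. \hfill$\qed$

\section{The proof of Theorem~\ref{th2}}\label{proof2}

Let $\gamma=1$. For $v=(h,l,k)$ and $\beta=h\alpha+l$ we now have $x_v=\exp(k/\beta-1)$. The summands of a standard sum are no longer uniformly small, and the exponent $1/4$ comes from the distribution of their sizes.

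\begin{lemma}\label{le11}
Let $\alpha\in\cG$, $N\in[X,Y]$ and $s>0$. The number of $v\in\cV(\alpha)$ with $x_v\le N$ and $b_v>s\sqrt N$ is $O(s^{-4/3})$.
\end{lemma}

\begin{proof}
Fix $h$ and $l$, and put $z=C/(sh(1+|\beta|)\sqrt{|\beta|})$ with $C$ as in \eqref{bv}. The conditions say that $N/z^2<x_v\le N$. This requires $z>1$, and then it leaves at most $1+2|\beta|\log z$ values of $k$.

For each $h$ there are two values of $l$ with $|\beta|\le1$. Each of them contributes
$$O(z^{4/3})=O\big((sh)^{-4/3}\|h\alpha\|^{-2/3}\big).$$
If $|\beta|>1$, then $z\le(y/|\beta|)^{3/2}$ with $y=(C/(sh))^{2/3}$, so we need $1<|\beta|<y$. There are at most $2y$ such values of $l$, and each contributes at most $1+3|\beta|\log(y/|\beta|)\le4y$. Together they contribute $O((sh)^{-4/3})$. We sum over $h$ and use \eqref{dio}.
\end{proof}

For the upper bound fix $N$ and $I\in\cI$. Arrange the numbers $b_v/\sqrt N$ with $X<x_v\le N$ in decreasing order. By Lemma~\ref{le11} the $i$th of them is $O(i^{-3/4})$. As in the study of Rademacher sums \cite{MS}, we treat the largest terms separately.

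Let $n=\lceil\log L\rceil$. The first $n$ vectors contribute $O(n^{1/4})$ to $M(I,N;\bsxi)/\sqrt N$, whatever the value of $\bsxi$. The remaining vectors form a standard sum $F$ for which $\sum b_v^2/N\ll n^{-1/2}$. By Hoeffding's inequality, for every $A>0$ there is a constant $C_2$ with
$$\PP(|F(\bsxi)|>C_2n^{1/4})\le2\exp(-An)\le2L^{-A}.$$
As a function of $N$, the sum $M(I,N;\bsxi)$ changes only at the points $x_v$. So only $L^{O(1)}$ pairs $(I,N)$ have to be considered. Taking $A$ large and using the first part of Lemma~\ref{le10}, we find that typically
$$M(I,N;t\bsnu)\ll\sqrt N(\log L)^{1/4}\quad\mbox{for all }I\in\cI\mbox{ and }N\in[X,Y].$$
By the remarks at the start of Section~\ref{proof1}, this proves the upper bound.

For the lower bound we use the sums $F_i$ from \eqref{blocks}, with $I=[0,1/2)$ and $m=2$. Let $y=\lfloor c\sqrt{\log L}\rfloor$, where $c>0$ is a small constant to be chosen. Fix $i$. For each $l$ with $y\le l<3y$ there are at least $y\log2-1\ge y/2$ integers $k$ such that $v=(1,l,k)$ satisfies $N_{i-1}<x_v\le N_i$. All these vectors belong to $\cV(\alpha)$, and we select $y^2$ of them.

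Since $\|\alpha\|\ge1/K$, a selected vector has $|w(\beta)|\gg1/y$. Therefore
$$\EE|f_{v,I}(\xi_v)|\ge|\widehat I(1)c_v|\gg\sqrt{N_i}\,y^{-3/2},\qquad|f_{v,I}|\le b_v\ll\sqrt{N_i}\,y^{-3/2}.$$
As $f_{v,I}(\xi_v)$ has mean zero, its positive part has expectation $\frac12\EE|f_{v,I}(\xi_v)|$. So there is a constant $c_0\in(0,1)$, independent of $c$, with
$$\PP\big(f_{v,I}(\xi_v)\ge c_0\sqrt{N_i}\,y^{-3/2}\big)\ge c_0.$$
Thus, with probability at least $c_0^{y^2}$, the selected vectors contribute at least $c_0\sqrt y$ to $F_i(\bsxi)$. The other vectors form an independent sum with variance $O(1)$, by Lemma~\ref{le8}. That sum is at least $-O(1)$ with probability at least $1/2$.

Choose $c$ so that $c_0^{y^2}\ge L^{-1/2}$, and put $u=c_0\sqrt y/2\gg(\log L)^{1/4}$. Then
$$\PP(F_i(\bsxi)>u+1)\ge\tfrac12L^{-1/2}$$
for each $i$, and the number of indices $i$ is of order $L$. By the second part of Lemma~\ref{le10}, it is typical that $F_i(t\bsnu)>u$ for some $i$. Then \eqref{twoscales} holds, and hence
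$$D_N^\ast(\alpha+t)\gg\sqrt N(\log\log N)^{1/4}\quad\mbox{for }N=N_{i-1}\mbox{ or }N=N_i.$$
For almost every point of $\cA$ this happens for all large $j$, and so for infinitely many $N$. Since $K$ is arbitrary, Theorem~\ref{th2} follows. \hfill$\qed$

\end{document}
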